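\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed,hyperref}

\begin{document}

\title{Dodelson--Widrow Production without a Mixing Angle:\\
Sterile Neutrino Dark Matter with a Light Mediator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Yukawa coupling $y$ between an active neutrino, a keV sterile neutrino and a scalar $\phi$ can generate the dark matter at zero active-sterile mixing. This was recently shown for $m_\phi\geq5$~GeV using neutrino annihilation, which is of order $y^4$. We show that the same Lagrangian contains a source of order $y^2$. The active neutrino mixes with the $\nu_s\phi$ continuum, and ordinary weak collisions populate that continuum. We obtain the yields of both sources in closed form, with no ansatz for the sterile spectrum. At the initial temperature used in the earlier study, the new source dominates for mediator masses from 10~MeV to 1~GeV. The solution extends down to $m_\phi\simeq1$~MeV. It depends on the initial temperature, so the known relic-density band widens into a region that spans more than three decades in $y$ at $m_\phi=1$~GeV. At fixed relic density, resonant neutrino absorption on dark matter can be $10^2$--$10^4$ times stronger than in the heavy-mediator scenario.
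\end{abstract}

\maketitle

\textbf{\textit{Introduction.}}---A sterile neutrino $\nu_s$ of keV mass is one of the simplest dark matter (DM) candidates~\cite{Review}. In the Dodelson--Widrow (DW) mechanism~\cite{DW} it is produced by weak collisions of the active neutrinos $\nu_a$, but the mixing angle $\theta$ that this requires is ruled out by X-ray data. A lepton asymmetry~\cite{SF} or neutrino self-interactions~\cite{dG,Bringmann} reduce the required angle. These mechanisms still switch off as $\theta\to0$.

Dev, Dutta, Goswami, Tang and Ujjayini Ramachandran~\cite{Dev} removed the need for mixing by coupling $\nu_a$ and $\nu_s$ to a scalar $\phi$. Starting from a temperature $T_i=1.5$~GeV, they found that $\nu_a\bar\nu_a\to\nu_s\nu_s$ yields the observed abundance for $y\sim10^{-4}$--$10^{-3}$ and $m_\phi\geq5$~GeV. They left open the case of lighter mediators, which can be produced on shell.

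The closest treatment of that case is by Hufnagel and Xu~\cite{HX}. For the same vertex, they included $\nu_a\bar\nu_a\to\phi\phi^*$ and computed the $O(y^4)$ abundance numerically. Neither paper considers production through an off-shell neutrino. Such production has been studied for a right-handed neutrino or another fermion with a Yukawa coupling to the plasma~\cite{LX,Li}. It has also been studied for $W$, $Z$ and Higgs decays into a conformal sector, with reheating above the weak scale~\cite{HPY}.

In this Letter we show that four-fermion collisions with an off-shell active neutrino dominate much of the light-mediator regime. The rate is the DW rate with $\theta^2$ replaced by a calculable function of $y$ and $m_\phi$. We derive this rate, integrate the annihilation channels exactly, and determine the spectrum in the light and heavy limits. Table~\ref{tab} lists representative solutions.

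\begin{table}[b]
\caption{Couplings that give $\Omega_sh^2=0.12$ for $m_s=20$~keV and $\theta=0$, from Eqs.~\eqref{b}--\eqref{relic}. The last column is the absorption strength of Eq.~\eqref{line} in cm$^2$/GeV. Point F has the $m_\phi$ and $T_i$ of the benchmark in Ref.~\cite{Dev}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & $m_\phi$ & $T_i$ & $y$ & source & $\mathcal W/\Sigma$\\ \hline
A & 1 MeV & 0.1 GeV & $4\times10^{-6}$ & Eq.~\eqref{alight} & $4\times10^{-28}$\\
B & 10 MeV & 1.5 GeV & $4\times10^{-6}$ & Eq.~\eqref{b} & $4\times10^{-30}$\\
C & 0.1 GeV & 1.5 GeV & $5\times10^{-6}$ & Eq.~\eqref{b} & $9\times10^{-32}$\\
D & 1 GeV & 15 MeV & $3\times10^{-4}$ & Eq.~\eqref{aheavy} & $4\times10^{-30}$\\
E & 25 GeV & 15 MeV & $9\times10^{-3}$ & Eq.~\eqref{aheavy} & $4\times10^{-30}$\\
F & 25 GeV & 1.5 GeV & $6\times10^{-4}$ & Eq.~\eqref{aheavy} & $2\times10^{-32}$
\end{tabular}
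\end{ruledtabular}
\end{table}

\medskip
\textbf{\textit{Model.}}---We use the interaction of Ref.~\cite{Dev},
\begin{equation}
-\mathcal L\supset y\,\phi\,\bar\nu_aP_R\nu_s+{\rm h.c.},
\label{L}
\end{equation}
for one left-handed active flavor. Here $\nu_s$ is a Majorana fermion and $\phi$ is a complex scalar with no vacuum expectation value and no other interaction. We take $m_s\ll m_\phi$ and $\theta=0$, so that a parity acting on $\nu_s$ and $\phi$ makes $\nu_s$ stable. The states that complete Eq.~\eqref{L} in the ultraviolet are assumed too heavy to matter. Radiation domination begins at $T_i$, with no $\nu_s$ or $\phi$ present.

We call $\nu_s$ and $\phi$ dark particles. The observed density $\Omega_sh^2=0.12$~\cite{Planck} corresponds to a ratio of number density to entropy density
\begin{equation}
Y_{\rm DM}=0.437~{\rm eV}/m_s .
\end{equation}
The dark occupation numbers are then of order $\alpha\simeq2.2\,g_*Y_{\rm DM}$, where $g_*$ counts the relativistic degrees of freedom. For $m_s\geq20$~keV this is below $5\times10^{-3}$, and we work at leading order in $\alpha$.

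\medskip
\textbf{\textit{Evolution of the Dark Sector.}}---The fast reactions $\phi\leftrightarrow\nu_a\nu_s$ turn one dark particle into another. They cancel in the equation for $n_D=n_s+n_\phi+n_{\phi^*}$, and every $\phi$ eventually leaves one $\nu_s$. Only pair creation from the plasma remains:
\begin{equation}
\dot n_D+3Hn_D=2(\gamma_W+\gamma_A).
\label{boltz}
\end{equation}
The rate $\gamma_W\propto y^2$ counts $\nu_s\phi$ pairs emitted by an off-shell neutrino. The rate $\gamma_A\propto y^4$ counts $\nu_a\bar\nu_a\to\nu_s\nu_s,\ \phi\phi^*$. Neither depends on the dark momentum distributions.

We write the product of $H$ and the entropy density as $T^5/M_*$, where $M_*=M_P/(0.145\,g_*^{3/2})$ and $M_P$ is the reduced Planck mass. For constant $g_*$ the final yield is
\begin{equation}
Y=2M_*\int_0^{T_i}\frac{dT}{T^6}(\gamma_W+\gamma_A)\equiv b\,y^2+a\,y^4 .
\label{Y}
\end{equation}
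The formulas for $b$ and $a$ below are derived in the \textit{Supplemental Material}.

Consider $\gamma_W$ first. A typical process is $e^+e^-\to\bar\nu_a\nu_a^*$ followed by $\nu_a^*\to\nu_s\phi$. Summed over its internal momenta, a pair of invariant mass $M$ couples to the plasma exactly as a singlet fermion of mass $M$ does. Its squared mixing angle is
\begin{equation}
d\vartheta^2=\frac{y^2}{32\pi^2}\Big(1-\frac{m_\phi^2}{M^2}\Big)^2\frac{dM^2}{M^2},\qquad M>m_\phi .
\label{mix}
\end{equation}
Let $\gamma_M$ be the production rate of such a singlet per unit $\vartheta^2$, summed over both lepton numbers. Then
\begin{equation}
\gamma_W=\int d\vartheta^2\,\gamma_M ,
\label{identity}
\end{equation}
to all orders in the Standard Model (SM) couplings.

Masses $M\ll T$ are produced at the DW rate, so a light mediator has the effective mixing
\begin{equation}
\theta_{\rm eff}^2\simeq\frac{y^2}{16\pi^2}\ln\frac{T}{m_\phi}.
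\end{equation}
Since $\theta$ itself vanishes, there is no X-ray line. The plasma potential, which shuts off DW production at high temperature, is also harmless here because $M\gg m_s$.

For $T\lesssim3$~GeV the Fermi theory applies. With massless plasma fermions and Boltzmann statistics we find, for any $m_\phi/T$,
\begin{equation}
\gamma_W=\frac{N_Wy^2G_F^2T^8}{384\pi^7}\int_{m_\phi/T}^\infty\!dx\,x^6K_1(x)\,J\Big(\frac{m_\phi^2}{x^2T^2}\Big),
\label{gW}
\end{equation}
where
\begin{align}
J(r)={}&(5+18r+3r^2)\ln\frac1r-\frac{173}{12}\nonumber\\
&+\frac52r+\frac{49}{4}r^2-\frac13r^3 .
\label{J}
\end{align}
The number $N_W$ counts the weak channels and is about 12 at $T\simeq1.5$~GeV. For $m_\phi\ll T_i$ this gives
\begin{equation}
b=\frac{20N_W}{3\pi^7}\,G_F^2M_*T_i^3\Big[\ln\frac{T_i}{m_\phi}+c\Big],
\label{b}
\end{equation}
with $c=\ln2-\gamma_E-13/120\simeq0.008$. For larger $m_\phi$, Eq.~\eqref{b} is a lower bound on the result of Eq.~\eqref{gW}. For $m_\phi\gg T_i$ the channel closes as $e^{-m_\phi/T_i}$.

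Fermi--Dirac statistics can only reduce $b$. We show that it stays above $3/4$ of Eq.~\eqref{b} with $c$ replaced by $-0.02$.

The annihilation term can be integrated with exact Fermi--Dirac statistics. Its two limits are
\begin{align}
a&=\frac{5\,\eta(5/2)^2}{512\pi^3}\,\frac{M_*}{m_\phi}, & m_\phi&\ll T_i,
\label{alight}\\
a&=\frac{49\pi^3}{1555200}\,\frac{M_*T_i^3}{m_\phi^4}, & m_\phi&\gg T_i,
\label{aheavy}
\end{align}
where $\eta$ is the Dirichlet eta function and $\eta(5/2)=0.867$. Equation~\eqref{alight} is also an upper bound on $a$ for every $T_i$. Mediator pairs supply exactly four fifths of it.

Equation~\eqref{aheavy} grows as $T_i^3$, as expected for a dimension-six operator~\cite{UV}. This corrects the statement in Ref.~\cite{Dev} that the heavy-mediator yield is insensitive to $T_i$. The same scaling follows from the rate used there.\footnote{That rate is 20 times the one we obtain from Eq.~\eqref{L}; our amplitudes agree with Ref.~\cite{HX}. Multiplying Eq.~\eqref{aheavy} by 20 and taking $g_*=80$ gives $Y=3.2\times10^{-5}$ at the benchmark of Ref.~\cite{Dev}, close to the required $4.4\times10^{-5}$.}

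Although $\phi\leftrightarrow\nu_a\nu_s$ does not affect $Y$, it fixes the spectrum when the mediator is light. At points A--C it is more than $10^6$ times faster than the expansion at $T\sim m_\phi$. It enforces $f_s=\alpha e^{-p/T}$ until $T\simeq m_\phi/17$. The present root-mean-square velocity is then at most $174~{\rm m/s}\times({\rm keV}/m_s)$. For a very heavy mediator there is no rescattering, and the coefficient is at most $230$~m/s.

\medskip
\textbf{\textit{Results.}}---Setting $Y=Y_{\rm DM}$ in Eq.~\eqref{Y} gives
\begin{equation}
y^2=\frac{2Y_{\rm DM}}{b+\sqrt{b^2+4aY_{\rm DM}}}\, .
\label{relic}
\end{equation}
Where the weak channel dominates, we take $N_W=12$ and $g_*=80$, or $M_*=2.3\times10^{16}$~GeV. Then
\begin{equation}
y\simeq\frac{8.8\times10^{-6}}{\sqrt{\ln(T_i/m_\phi)}}
\Big(\frac{20~{\rm keV}}{m_s}\Big)^{\frac12}\Big(\frac{1.5~{\rm GeV}}{T_i}\Big)^{\frac32}.
\label{yW}
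\end{equation}
Where annihilation dominates and $m_\phi\ll T_i$, the result does not depend on $T_i$. For $g_*=10.75$, or $M_*=4.8\times10^{17}$~GeV, it is
\begin{equation}
y\simeq1.4\times10^{-6}\,(m_\phi/m_s)^{1/4}.
\label{yA}
\end{equation}

To see which source wins, note that $by^2\leq Y_{\rm DM}$. The annihilation share of the DM is therefore at most $aY_{\rm DM}/b^2$. We overestimate $a$ by using Eq.~\eqref{alight} with $g_*=10.75$, and we use the Fermi--Dirac lower bound on $b$. At $T_i=1.5$~GeV and $m_s\geq20$~keV this gives
\begin{equation}
\frac{a\,y^4}{Y_{\rm DM}}\leq\frac{0.054~{\rm GeV}}{m_\phi\,[\ln(T_i/m_\phi)-0.02]^2}.
\label{share}
\end{equation}
The right side is below $0.4$ for $10~{\rm MeV}\leq m_\phi\leq1$~GeV, and below $0.08$ at $100$~MeV. Most of the DM in this range thus comes from the channel that is absent from Refs.~\cite{Dev,HX}. At $m_\phi=100$~MeV and $m_s=20$~keV, a coupling fitted to annihilation alone would overproduce DM by a factor of four or more.

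The yield increases continuously with $T_i$, so the relic condition selects a region of the $(m_\phi,y)$ plane. Its upper edge $y_{\max}$ is set by the lowest $T_i$. We adopt $T_i=15$~MeV, which is well above neutrino decoupling and passes a simple supernova cooling estimate. For $m_s=20$~keV this gives $y_{\max}\simeq4\times10^{-6}$ at $m_\phi=1$~MeV, and
\begin{equation}
y_{\max}\simeq3.4\times10^{-4}\,\frac{m_\phi}{\rm GeV},\qquad m_\phi\gtrsim0.5~{\rm GeV}.
\end{equation}
At $m_\phi=25$~GeV this is 15 times the coupling needed for $T_i=1.5$~GeV.

At high $T_i$, Eq.~\eqref{identity} includes three-body decays of $W$ and $Z$ bosons, analogous to those of Ref.~\cite{HPY}. For $T_i\geq30$~GeV and $m_\phi\leq10$~GeV, we estimate that these alone give $Y\gtrsim7\times10^9y^2$. Hence, for $m_s=20$~keV and $1~{\rm MeV}\leq m_\phi\leq1$~GeV, each coupling in the range
\begin{equation}
10^{-7}\lesssim y\leq y_{\max}
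\label{region}
\end{equation}
gives the observed density for one $T_i$ between 15~MeV and 30~GeV. Conversely, a universe that starts above 30~GeV requires $y\lesssim10^{-7}$ for these masses, far below Eq.~\eqref{yA}.

Reference~\cite{Dev} adopts the Lyman-$\alpha$ criterion $v_{\rm rms}\lesssim16$~m/s~\cite{Garzilli}. This is satisfied for $m_s\gtrsim11$~keV with a light mediator and for $m_s\gtrsim15$~keV with a very heavy one. The tighter limit of 5.7~keV on a thermal relic~\cite{Irsic} corresponds to about 4~m/s and raises both masses fourfold. Equations~\eqref{b}--\eqref{relic} apply equally to those masses.

Point A has $y^2/m_\phi^2$ slightly above $G_F$, which Ref.~\cite{Dev} treats as the limit set by neutrino decoupling. That limit does not apply here. The new vertex does not tie neutrinos to the $e^\pm$ plasma, and the dark sector holds only a fraction $O(\alpha)$ of the neutrino energy.

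Our numbers have the following limitations. Equation~\eqref{b} omits fermion masses, QCD corrections and the variation of $g_*$, which we expect to shift $b$ by tens of percent. The lower end of Eq.~\eqref{region} is a tree-level estimate with vacuum masses. We have not computed the spectrum in the crossover near $T_i\sim m_\phi/17$, or the production before $T_i$ if reheating is gradual.

\medskip
\textbf{\textit{Potential Impact.}}---A neutrino of the coupled flavor is absorbed on DM at rest when $E=m_\phi^2/2m_s$. The spin-averaged cross section is $\sigma=(\pi y^2/2)\,\delta(s-m_\phi^2)$. For a DM column density $\Sigma$, the optical depth $\tau$ integrates to
\begin{equation}
\mathcal W\equiv\int\tau\,d\ln E=\frac{\pi}{2}\,\frac{y^2}{m_\phi^2}\,\frac{\Sigma}{m_s}.
\label{line}
\end{equation}
Relative to point F, the line is about 200 times stronger at point D and more than $10^4$ times stronger at point A. It also moves from 16~PeV to 25~TeV and 25~MeV, respectively. These energies lie in the bands of neutrino telescopes and supernova detectors.

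Even so, the Galactic halo remains transparent. With $\Sigma\sim10^{23}$~GeV/cm$^2$, every point in Table~\ref{tab} has $\mathcal W<10^{-4}$. Point D reaches $\mathcal W=1$ at $\Sigma\simeq3\times10^{29}$~GeV/cm$^2$. This is below the columns considered for DM spikes around active galactic nuclei~\cite{Dev2}. Whether keV fermions can form such spikes needs a separate study, as does supernova transport in this model~\cite{SN}.

In summary, weak collisions are an unavoidable source of sterile neutrinos in this model, at lower order in $y$ than annihilation. Including them gives the relic abundance for mediators more than three orders of magnitude lighter than those treated in Ref.~\cite{Dev}.

\onecolumngrid
\bigskip\hrule\bigskip
\begin{center}{\bf\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Throughout, $m\equiv m_\phi$. We neglect $m_s$ in the rates, which causes relative errors of order $m_s/m$.

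\section{Collision terms}

Each vertex of Eq.~\eqref{L} has one $\nu_s$ leg and one $\phi$ leg, so dark particles form unbroken lines. A line that runs from the initial state to the final state leaves $n_D$ unchanged. A line with both ends in the initial state destroys a pair, at relative order $\alpha^2$. Creating a pair in the presence of an incoming dark particle costs a factor of $\alpha$ and extra powers of $y$. We are left with a single line that has both ends in the final state.

If this line has one vertex, it is attached to one active neutrino with $q^2>m^2$. This gives $\gamma_W$. If it has two vertices and there is no SM vertex, it describes $\nu_a\bar\nu_a\to\nu_s\nu_s$ or $\phi\phi^*$. This gives $\gamma_A$, and Eq.~\eqref{boltz} follows.

Let $S^<(q)$ be the full thermal Wightman function of $\nu_a$. By the golden rule, any empty sector coupled linearly to $\nu_a$ is produced at the rate $\int d^4q\,(2\pi)^{-4}\,{\rm tr}[S^<(q)\Pi(q)]$. Here $\Pi$ is the sum over final states of total momentum $q$.

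For the pair, the two-body phase space is $(1-m^2/q^2)/8\pi$. The angular average of the fermion momentum is $(1-m^2/q^2)\,q^\mu/2$. For a singlet Dirac fermion $\psi$ of mass $M$, the coupling is $\vartheta M\bar\nu_aP_R\psi$. The two sums are therefore
\begin{equation}
\Pi_{\nu_s\phi}=\frac{y^2}{16\pi}\Big(1-\frac{m^2}{q^2}\Big)^2\slashed q,\qquad
\Pi_\psi=\vartheta^2M^2\,2\pi\,\delta(q^2-M^2)\,\slashed q .
\end{equation}
Integrating $\Pi_\psi$ with the measure~\eqref{mix} reproduces $\Pi_{\nu_s\phi}$, which proves Eq.~\eqref{identity}. Integration over a virtual neutrino mass is familiar from Majoron emission in meson decays~\cite{BKP}. The relation of singlet production to the active neutrino spectral function is developed in Ref.~\cite{ALS}.

\section{Rate of the weak channel}

\textit{Fixed invariant mass.}---In the Fermi theory with massless fermions, every squared amplitude is a crossing of
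\begin{equation}
\sum|\mathcal M|^2=128\,G_F^2\,w\,(q\cdot p_1)(p_2\cdot p_3).
\end{equation}
The label 1 denotes the fermion that has the helicity of the neutrino when all particles are taken as incoming. Muon decay has $w=1$, and we define $N_W=\sum w$. The contributions to this sum are as follows.
\begin{itemize}
\item The three neutrinos together give 1, including symmetry factors.
\item A charged fermion gives $N_c(g_L^2+g_R^2)$, where $g_L=\frac12+\sin^2\theta_W$ for the partner of $\nu_a$.
\item Every other weak doublet gives $N_c$ through the charged current.
\end{itemize}
For the three charged leptons and the $u,d,s,c$ quarks, $N_W=1+0.59+0.25+0.86+1.11+8=11.8$.

Two kinds of process produce $\psi$: scatterings $2\to2$ and fusions $3\to1$. For scatterings, let $k$ be the momentum of the outgoing SM fermion, $P=q+k$ and $s=P^2$. We integrate over the incoming pair at fixed $P$, using
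\begin{equation}
\int d\Pi_2=\frac1{8\pi},\qquad \int d\Pi_2\,p^\mu p'^\nu=\frac{s\,g^{\mu\nu}+2P^\mu P^\nu}{96\pi}.
\end{equation}
If the outgoing fermion is particle 1, the product of momenta integrates to $3s(s-M^2)/96\pi$. Each of the other two crossings gives $(s-M^2)(2s+M^2)/192\pi$. The total is
\begin{equation}
\int d\Pi_2\sum|\mathcal M|^2=\frac{4N_WG_F^2}{3\pi}(s-M^2)(5s+M^2).
\label{W}
\end{equation}
The phase space of the outgoing pair is $(1-M^2/s)/8\pi$. The thermal weight is
\begin{equation}
\int\frac{d^4P}{(2\pi)^4}\,e^{-P^0/T}=\frac{T}{8\pi^3}\int ds\,\sqrt s\,K_1(\sqrt s/T).
\end{equation}

Fusion is the inverse of $\psi$ decay, whose width per unit $\vartheta^2$ is $\Gamma_\psi=N_WG_F^2M^5/192\pi^3$. Its rate is $M^2TK_1(M/T)\,\Gamma_\psi/\pi^2$. Adding both processes and both lepton numbers, with $u=M^2/s$, gives
\begin{equation}
\gamma_M=\frac{N_WG_F^2T}{24\pi^5}\left[\int_{M^2}^\infty ds\,s^{5/2}K_1(\sqrt s/T)\,(1-u)^2(5+u)+\frac{M^7}{4}K_1(M/T)\right].
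\label{gM}
\end{equation}
As a check, at $M=0$ this equals $2\int d^3p\,(2\pi)^{-3}e^{-p/T}\,\Gamma_{\rm SM}$ with $\Gamma_{\rm SM}=80N_WG_F^2pT^4/3\pi^3$. This is the standard neutrino collision rate for Boltzmann statistics~\cite{Dolgov}.

\textit{Integration over the mass.}---Insert Eq.~\eqref{gM} into Eq.~\eqref{identity} and set $r=m^2/s$ and $x=\sqrt s/T$. This gives Eq.~\eqref{gW} with
\begin{equation}
J=J_2+\frac{(1-r)^2}{4},\qquad J_2=\int_r^1\frac{du}{u}\Big(1-\frac ru\Big)^2(5-9u+3u^2+u^3).
\end{equation}
Let $L=\ln(1/r)$ and $I_k=\int_r^1du\,u^{k-1}(1-r/u)^2$. Then
\begin{equation}
I_0=L-\tfrac32+2r-\tfrac12r^2,\quad I_1=1-r^2-2rL,\quad I_2=\tfrac12-2r+\tfrac32r^2+r^2L,\quad I_3=\tfrac13(1-r)^3 .
\label{Ik}
\end{equation}
Hence $J_2=(5+18r+3r^2)L-\frac{44}{3}+3r+12r^2-\frac13r^3$, and Eq.~\eqref{J} follows.

We define $J=J_2=0$ for $r>1$. For all $r>0$,
\begin{equation}
J\geq5L-\tfrac{173}{12},\qquad J_2\geq5L-\tfrac{44}{3},
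\label{lower}
\end{equation}
and the differences vanish as $r\to0$.

From $\int_0^\infty x^nK_1\,dx=2^{n-1}\Gamma(\frac n2+1)\Gamma(\frac n2)$, the weight $x^6K_1/384$ is normalized. Differentiating in $n$ gives $\langle\ln x^2\rangle=2\ln2-2\gamma_E+\frac{10}{3}$. The temperature integral in Eq.~\eqref{Y} has weight $T^2$, so $\langle\ln T^2\rangle=\ln T_i^2-\frac23$. Therefore
\begin{equation}
b=\frac{2N_W}{3\pi^7}G_F^2M_*T_i^3\,\langle J\rangle,\qquad
\Big\langle 5L-\frac{173}{12}\Big\rangle=10\Big[\ln\frac{T_i}{m}+\ln2-\gamma_E-\frac{13}{120}\Big].
\end{equation}
This proves Eq.~\eqref{b}, both as a limit and as a lower bound.

\textit{Quantum statistics.}---Fermi--Dirac statistics multiplies the integrand by $\prod_i(1+e^{-E_i/T})^{-1}$, where $i$ runs over the three SM fermions. This factor lies between $1-\sum_ie^{-E_i/T}$ and 1. For a lower bound we keep only scatterings and average $e^{-E_i/T}$ with the Boltzmann weight.

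An incoming fermion has the energy distribution
\begin{equation}
e^{-E/T}\int ds\,s^2J_2(m^2/s)\,e^{-s/4ET}.
\end{equation}
Rescaling $s$ by $E$ shows that this is $E^3e^{-E/T}$ times a nondecreasing function of $E$, because $J_2$ increases with $s$. Such a factor can only lower the mean of $e^{-E/T}$. The mean is therefore at most $1/16$.

For the outgoing fermion, Eq.~\eqref{W} is proportional to $(q\cdot k)(3M^2+5q\cdot k)$. At fixed $q$, its energy distribution is a positive mixture of $E^2e^{-E/T}$ and $E^3e^{-E/T}$. The mean of $e^{-E/T}$ is then at most $1/8$.

The scattering rate is thus at least $1-\frac2{16}-\frac18=\frac34$ of its Boltzmann value. The second inequality in Eq.~\eqref{lower} shifts $c$ to $c-\frac1{40}>-0.02$. This is the bound quoted in the main text.

\textit{Medium effects.}---Equation~\eqref{gM} uses the vacuum propagator for the off-shell neutrino. In the plasma, $q^2$ is shifted by $2p|V|$, where $|V|\simeq1.1\times10^{-8}\,pT^4/{\rm GeV}^4$ is the thermal potential~\cite{NR}. The damping rate is smaller than $|V|$. For $p\simeq4T$ the shift is negligible when
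\begin{equation}
m\gg0.6~{\rm MeV}\,(T_i/{\rm GeV})^3 ,
\end{equation}
which holds at every point in Table~\ref{tab}.

\section{Rate of the annihilation channels}

The squared amplitudes for the $\nu_s\nu_s$ and $\phi\phi^*$ final states are $y^4t^2/(t-m^2)^2$ and $y^4(tu-m^4)/t^2$~\cite{HX}. Here $t$ and $u$ are Mandelstam variables. With $X=s/m^2$, $\tau=-t/m^2$ and $X_0=(1+\tau)^2/\tau$, the cross sections are
\begin{equation}
\sigma_s=\frac{y^4}{16\pi m^2X^2}\int_0^X\frac{\tau^2\,d\tau}{(1+\tau)^2},\qquad
\sigma_\phi=\frac{y^4}{16\pi m^2X^2}\int_0^\infty\frac{d\tau}{\tau}\,(X-X_0)\,\Theta(X-X_0).
\end{equation}
Integrating over $X$ before $\tau$ gives
\begin{equation}
\int\sigma_s\,d\sqrt s=\frac{y^4}{48\pi m}\int_0^\infty\frac{\sqrt\tau\,d\tau}{(1+\tau)^2}=\frac{y^4}{96m},\qquad
\int\sigma_\phi\,d\sqrt s=\frac{y^4}{24\pi m}\int_0^\infty\frac{d\tau}{\sqrt\tau\,(1+\tau)}=\frac{y^4}{24m}.
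\label{ints}
\end{equation}

Both final particles are dilute, so they carry no statistical factors. With $F(x)=1/(e^x+1)$ and $\sigma=\sigma_s+\sigma_\phi$, the rate is
\begin{equation}
\gamma_A=\frac{T^6}{8\pi^4}\int dx_1\,dx_2\,x_1^2x_2^2\,F(x_1)F(x_2)\int_0^2dv\,v\,\sigma(2x_1x_2vT^2),
\label{gA}
\end{equation}
where $v$ is one minus the cosine of the collision angle.

For $T_i\to\infty$ we integrate over $T$ first. This replaces $\sigma$ by $(2x_1x_2v)^{-1/2}\int\sigma\,d\sqrt s$, and the remaining integrals factorize. Using $\int x^{3/2}F\,dx=\frac34\sqrt\pi\,\eta(5/2)$ and $\int_0^2\sqrt{v/2}\,dv=\frac43$, we find
\begin{equation}
a\,y^4=\frac{3\,\eta(5/2)^2}{16\pi^3}\,M_*\int\sigma\,d\sqrt s .
\end{equation}
With Eq.~\eqref{ints}, this is Eq.~\eqref{alight}. It bounds $a$ at finite $T_i$ because $\gamma_A$ is positive.

For $m\gg T_i$ we have $\sigma=y^4s/48\pi m^4$. Using $\int x^3F\,dx=7\pi^4/120$ gives $\gamma_A=49\pi^3y^4T^8/(1036800\,m^4)$, and Eq.~\eqref{aheavy} follows.

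\section{Rescattering and the sterile spectrum}

For dilute dark particles, the collision term of $\nu_a\nu_s\leftrightarrow\phi$ is proportional to $f_af_s-f_\phi(1-f_a)$. Since $f_a/(1-f_a)=e^{-E_a/T}$, it vanishes for $f_s=\alpha e^{-p/T}$ and $f_\phi=\alpha e^{-E/T}$.

With $|\mathcal M|^2=y^2m^2$, a sterile neutrino of momentum $p=xT$ is absorbed at the rate
\begin{equation}
\Gamma=\frac{y^2m^2T}{16\pi p^2}\ln\big(1+e^{-m^2/4pT}\big),\qquad
\frac{\Gamma}{H}=K\,\frac{z^3}{x^2}\ln\big(1+e^{-z^2/4x}\big).
\end{equation}
Here $z=m/T$ and $K=y^2M_P/(16.6\sqrt{g_*}\,m)$. Points A--C have $K\simeq10^7$--$10^9$, and $K\gtrsim10^2$ throughout Eq.~\eqref{region}.

At points A--C, a typical mode with $x=3$ stays in equilibrium until $z\simeq17$. After that, free streaming preserves the Boltzmann shape. By Eqs.~\eqref{alight} and \eqref{aheavy}, the fraction of DM created later is at most about $4.1/z^3\simeq10^{-3}$. Thus $\langle p^2\rangle\leq12\,T_\nu^2$, with equality if no entropy is released into the neutrinos afterwards. Today $T_\nu=1.68\times10^{-4}$~eV, which gives $v_{\rm rms}\leq174~{\rm m/s}\times({\rm keV}/m_s)$.

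At points D and E the rate $\Gamma$ is exponentially small, and the spectrum is that of the source. Let $\xi=-t/s$, and let $\varphi$ be the azimuthal scattering angle. An outgoing particle has energy
\begin{equation}
p=(1-\xi)E_1+\xi E_2+\sqrt{\xi(1-\xi)(4E_1E_2-s)}\,\cos\varphi .
\end{equation}
The weights are $3\xi^2$ for $\xi$, $v^2$ for $v$, and $E^3F(E/T)$ for each incoming energy. Averaging gives
\begin{equation}
\langle p^2\rangle=\tfrac{7}{10}\langle E^2\rangle+\tfrac38\langle E\rangle^2
=\Big[14\,\frac{\eta(6)}{\eta(4)}+6\,\frac{\eta(5)^2}{\eta(4)^2}\Big]T^2=20.9\,T^2 .
\end{equation}
This corresponds to $v_{\rm rms}\leq230~{\rm m/s}\times({\rm keV}/m_s)$.

\section{Edges of the parameter space}

\textit{High initial temperature.}---A vector boson $V=W,Z$ decays to a lepton and $\psi$ with width $\vartheta^2\Gamma_V(1-u)^2(1+u/2)$. Here $u=M^2/m_V^2$, and $\Gamma_W=0.227$~GeV and $\Gamma_Z=0.166$~GeV are the leptonic widths for one flavor. By Eq.~\eqref{Ik}, the integral over $M$ is proportional to
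\begin{equation}
I(r)=I_0-\tfrac32I_1+\tfrac12I_3=(1+3r)L-\tfrac16(17-9r-9r^2+r^3),\qquad r=m^2/m_V^2 .
\end{equation}
Three-body $Z$ decays of this type were studied as a laboratory probe in Ref.~\cite{Brdar}. The thermal decay rate per boson species is $3m_V^2TK_1(m_V/T)/2\pi^2$ times the width. Counting both lepton numbers, we obtain
\begin{equation}
Y\gtrsim\frac{3y^2M_*}{16\pi^4}\sum_{V=W,Z}\frac{\Gamma_V}{m_V^2}\,I(r)\int_{m_V/T_i}^\infty x^3K_1(x)\,dx .
\end{equation}

To reduce the sensitivity to medium effects, we keep only $M>10$~GeV. For any $m\leq10$~GeV this leaves at least the value of $I$ at $m=10$~GeV, which is 1.55 for the $W$ and 1.76 for the $Z$. At $T_i=30$~GeV the last integral exceeds 2.3. With $g_*=100$ we find $Y\gtrsim7\times10^9y^2$. For $y=10^{-7}$ and $m_s=20$~keV this is three times $Y_{\rm DM}$, which leaves a margin for the neglected thermal corrections.

\textit{Low initial temperature.}---In the contact limit, and with Boltzmann statistics, annihilation removes energy from a supernova core at the rate
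\begin{equation}
Q=\frac{T}{32\pi^4}\int ds\,s^2\sigma\,K_2(\sqrt s/T)=\frac{4y^4T^9}{\pi^5m^4}.
\end{equation}
For $T_i=15$~MeV and $m_s=20$~keV, the relic condition gives $y^2/m^2=1.2\times10^{-7}$~GeV$^{-2}$. At a core temperature of 30~MeV, $Q\simeq1\times10^{33}$~erg\,cm$^{-3}$\,s$^{-1}$. The usual cooling criterion is $Q\lesssim3\times10^{33}$~erg\,cm$^{-3}$\,s$^{-1}$~\cite{Raffelt}. This one-zone estimate motivates our choice of the lowest $T_i$.

\end{document}
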